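# Fractal Matter in a Schwarzschild Atmosphere and Its Continuous Envelope

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glass and Krisch suggested that a smooth string-fluid atmosphere is the envelope of fractal matter of dimension $\alpha+1$. We test this against Einstein's equations and the dominant energy condition. Every such atmosphere with positive central mass and no transverse pressure is a limit of exact solutions whose matter lies on a fractal of any prescribed dimension between 1 and 3. Below dimension 2 the transverse pressure must vanish. Below dimension 3 it cannot exceed half the density. Neither restriction assumes any symmetry of the fractal spacetimes, and both are sharp. We also prove that black holes with fractal strings and radiation evolve globally from large data, and relax to a unique static state when the radiation stops.

## I. INTRODUCTION

Vaidya [1] let the Schwarzschild mass depend on retarded time $u$. Glass and Krisch (GK) [2] let it depend on the radius as well:

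$$g^{GK}=-(1-2M/r)\,du^2-2\,du\,dr+r^2\sigma,\qquad M=M(u,r).\tag{1}$$

Here $\sigma$ is the unit round metric. The source is a string fluid together with a null fluid of density $\psi$:

$$4\pi r^2\rho=M',\qquad p_r=-\rho,\qquad 8\pi r\,p_\perp=-M'',\qquad 4\pi r^2\psi=-\dot M.\tag{2}$$

Fick's law makes the string density diffuse:

$$\dot M=4\pi D(r)\,r^2\rho',\qquad \dot\rho=r^{-2}(Dr^2\rho')'.\tag{3}$$

Following work on anomalous diffusion [3], GK proposed in [4] that such solutions are envelopes of a fractal atmosphere. They replaced $r^2\sigma$ by $\lambda^{2-\alpha}r^\alpha\sigma$ and read $\alpha+1$ as the fractal dimension. Their metrics, however, are smooth. They have $R_{rr}=\alpha(2-\alpha)/2r^2$, so for $0<\alpha<2$ the matter fills spacetime. The constant-mass example of [4] has negative density, and no limit connects the different values of $\alpha$.

Black holes with radial strings are known for a uniform cloud [5], for finitely many strings [6], and for smooth non-uniform clouds [7,8]. Our solutions have the Robinson–Trautman form [9]. Its global theory is due to Chruściel [10] in vacuum and extends to homogeneous radiation [11]. The vacuum equation is the Calabi flow [12], which has been studied with smooth twisting terms [13] and, in a weak metric-space sense, with singular ones [14]. As far as we know, none of this work constructs a spacetime with a fractal source or decides when Eq. (1) is an envelope.

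Call a metric *regular* if it is continuous and in $H^1_{loc}$. Limits of metrics are taken locally uniformly and in $H^1_{loc}$. The curvature of a regular metric is a distribution, and it is continuous under such limits [15]. Fix a region $\mathcal O\times S^2$, where $\mathcal O$ is a rectangle in $(u,r)$ with compact closure in $r>0$, and let $M$ be smooth on that closure.

**Definition.** The metric (1) is an *$\alpha$-envelope* if it is a limit of regular metrics, each with a stress tensor that is a measure, obeys the dominant energy condition (DEC), and is concentrated on a set of spacetime Hausdorff dimension at most $\alpha+2$.

**Theorem 1.** *Let the metric (1) obey the DEC.*

*(a) Suppose $p_\perp=0$, so that $M=m(u)+a(u)r$, and suppose $m>0$ on the closure. Then it is an $\alpha$-envelope for every $0<\alpha<2$. The approximating solutions contain strings and null fluid on a set of spatial dimension $\alpha+1$ and are vacuum elsewhere. They differ from (1) by $O(\lambda)$, where $\lambda$ is the angular scale below which the matter is fractal.*

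*(b) If it is an $\alpha$-envelope with $\alpha<1$, then $p_\perp=0$.*

*(c) If it is an $\alpha$-envelope with $\alpha<2$, then $|p_\perp|\le\rho/2$.*

*(d) There is a $1$-envelope with $p_\perp=-\rho/2\neq0$. Thus the threshold in (b) and the constant in (c) are sharp.*

The field equations are derived in section II. Section III proves (a)–(c), and then a global evolution theorem for fractal atmospheres. Section IV treats the diffusing solutions and proves (d).

We use $G=c=1$ and signature $(-,+,+,+)$. Dots and primes denote $\partial_u$ and $\partial_r$. Unless marked otherwise, $\nabla$, $\Delta$, $\int$ and function spaces refer to $(S^2,\sigma)$, and an overbar is the mean. Constants $C$ and $c>0$ may change from line to line. The curvature of a regular metric has the form $\partial(L^2)+L^1$, so it can be multiplied by a continuous $H^1$ function. Mollifying that function shows that, for a measure, this is the ordinary product.

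## II. THE ATMOSPHERE

Consider

$$g=-A\,du^2-2\,du\,dr+r^2w\,\sigma,\qquad w=e^{2\phi(u,x)},\quad x\in S^2.\tag{4}$$

With $i,j$ labelling angles, its Ricci tensor has $R_{rr}=R_{ri}=0$ and

$$R_{ur}=\frac{(rA)''-4\dot\phi}{2r},\qquad R_{ui}=\partial_i\left(\tfrac12A'-\dot\phi\right),$$

$$R_{ij}=\left\{1-\Delta\phi-w\left[(rA)'-4r\dot\phi\right]\right\}\sigma_{ij},$$

$$R_{uu}-AR_{ur}=\frac{\Delta A}{2r^2w}+\frac{\dot A}{r}+\dot\phi\left(\frac{2A}{r}-A'\right)-2\ddot\phi-2\dot\phi^2.$$

By mollification these formulas hold for all regular metrics of the form (4). Choose

$$A=k(u,x)+2r\dot\phi-2m(u)/r.\tag{5}$$

The metric is regular if $k$, $\phi$ and $\dot\phi$ are continuous and in $H^1_{loc}$. Now $R_{ur}=R_{ui}=0$, and Einstein's equations give

$$r^2w\,T_{ab}dx^adx^b=\mu\,(A\,du^2+2\,du\,dr)+(\nu-r\dot\mu)\,du^2,\tag{6}$$

where

$$kw=1-\Delta\phi-8\pi\mu,\tag{7}$$

$$6m\dot w+4\dot m\,w=\Delta k-16\pi\nu.\tag{8}$$

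We take $\mu$ and $\nu$ to be measures on $S^2$. The first term of Eq. (6) describes radial strings with tension distribution $\mu$, and the second an outgoing null fluid. The DEC holds if $\mu\ge0$ and $\nu-r\dot\mu\ge0$. Equation (8) is a diffusion law for area that follows from the field equations.

Normalize $\int w=4\pi$, and put

$$a=\mu(S^2),\qquad k_0=1-2a,\qquad L=\nu(S^2)=-\dot m,\qquad dt=du/6m.$$

Uniform measures give the solution $w=1$, $k=k_0$. This is Eq. (1) with $M=m+ar$.

Let $U_\mu$ be the mean-zero solution of $-\Delta U_\mu=\mu-\mu(S^2)/4\pi$. Its kernel is $\mathcal G(x,y)=-\frac1{2\pi}\log|x-y|+\text{const}$. Call $\mu\ge0$ *admissible* if $U_\mu$ is continuous. An admissible measure has no atoms, and $\int|\nabla U_\mu|^2=\int U_\mu\,d\mu<\infty$.

Write $\phi=v+8\pi U_\mu$. Then Eqs. (7) and (8) follow from the system

$$w=1+\Delta P=e^{2v+16\pi U_\mu},\tag{9a}$$

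$$kw=k_0-\Delta v,\tag{9b}$$

$$P_t=k-k_0+4LP+16\pi U_\nu.\tag{9c}$$

Indeed, Eq. (9b) is Eq. (7), and the Laplacian of Eq. (9c) is Eq. (8).

## III. DIFFUSION AND SCALE

### A. Dimensions

We first prove parts (b) and (c). No ansatz is made for the approximating metrics. The tool is the following theorem, due to De Philippis and Rindler for $\ell=4$ and to Arroyo-Rabasa, De Philippis, Hirsch and Rindler in general [16]:

*If a $4\times4$ matrix-valued measure on an open subset of $\mathbb R^4$ is divergence-free, then its density with respect to its total variation has rank at most $\ell-1$ almost everywhere on any Borel set of zero $\ell$-dimensional Hausdorff measure.*

In any chart, the Landau–Lifshitz identity [17] reads

$$16\pi(-g)(T^{ab}+t^{ab})=\partial_c\partial_d\left[(-g)(g^{ab}g^{cd}-g^{ac}g^{bd})\right],$$

with $t^{ab}$ quadratic in the first derivatives of the metric. By mollification it holds for regular metrics, and then $t^{ab}\in L^1_{loc}$. The right side is divergence-free, and $t^{ab}$ gives no weight to sets of zero volume.

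Let $g_n\to g^{GK}$ as in the definition, and write $T_n=S_n|T_n|$ with $S_n$ of unit norm. The theorem gives

$$\operatorname{rank}S_n\le2\quad\text{if }\alpha<1,\qquad \operatorname{rank}S_n\le3\quad\text{if }\alpha<2.\tag{10}$$

For a fixed smooth timelike field $X$, the DEC gives $|T_n|\le C\,T_n(X,X)$ locally for large $n$. Since $T_n\to T$ as distributions, the $|T_n|$ are locally bounded. Push $|T_n|$ forward by the map sending a point $p$ to $(p,S_n(p))$. A subsequence converges to a positive measure $\varpi$, and $T$ is the integral of $S$ over the fibres of $\varpi$. The DEC and the rank bounds are closed conditions, so they hold for $\varpi$-almost every $S$.

Use the frame $l=\partial_r$, $n=\partial_u-\frac12(1-2M/r)\partial_r$, with unit angular vectors $e_1,e_2$. Then

$$T(l,l)=0,\qquad T(l,n)=\rho,\qquad T(e_i,e_j)=p_\perp\delta_{ij}.$$

The DEC says that $S(X,Y)\ge0$ for all future causal $X,Y$. Hence $S(l,l)=0$ almost everywhere. Put $\varrho=S(l,n)$ and $\Pi_{ij}=S(e_i,e_j)$, and let $e$ be any unit angular vector.

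- Pair $l$ with the null vector $l+se+\frac12s^2n$ for small $s$. This gives $S(l,e)=0$ and $\varrho\ge0$.
- Pair $n+se+\frac12s^2l$ with $n\pm se+\frac12s^2l$ and let $s\to\infty$. This gives $|\Pi(e,e)|\le\varrho$.

If $\varrho=0$, then $\Pi=0$. If $\varrho>0$, the $l$ row and the $l$ column of $S$ each have a single nonzero entry, so $\operatorname{rank}S=2+\operatorname{rank}\Pi$. By Eq. (10), $\Pi=0$ when $\alpha<1$. When $\alpha<2$, one eigenvalue of $\Pi$ vanishes, so $|\operatorname{tr}\Pi|\le\varrho$. Integrating over $\varpi$ gives $p_\perp=0$ and $2|p_\perp|\le\rho$, respectively. This proves (b) and (c). ∎

### B. Scales

We now prove (a). Fix a self-similar set $F_0$ of dimension $\alpha$ in the unit square that satisfies the open set condition. An example is the four-corner Cantor set with ratio $4^{-1/\alpha}$.

Divide each face of a cube into $\lambda^{-2}$ equal squares and project them onto the sphere. In each resulting cell $Q_j$ place the image of the natural measure of $F_0$, normalized to mass $|Q_j|/4\pi$. Call it $\chi_j$. The probability measure $\chi=\sum\chi_j$ has support $F$ of dimension $\alpha$, and its mass in a disc of radius $s$ obeys

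$$c\,\lambda^{2-\alpha}s^\alpha\le\chi(B(x,s))\le C\lambda^{2-\alpha}s^\alpha,\qquad x\in F,\ s\le\lambda.\tag{11}$$

This is the area law of [4], now describing the matter distribution.

**Lemma.** *$W=U_\chi$ is continuous, and $\|W\|_\infty+\|\nabla W\|_2\le C\lambda$.*

*Proof.* The upper bound in Eq. (11) gives continuity. It also gives, for every $x$,

$$\int_{B(x,C\lambda)}\big|\log(|x-y|/\lambda)\big|\,d\chi(y)\le C\lambda^2.\tag{12}$$

The measure $\delta_j=\chi_j-1_{Q_j}/4\pi$ has zero total mass, so a constant may be subtracted from $\mathcal G$ on each cell. By Eq. (12), the cells within $C\lambda$ of $x$ contribute $O(\lambda^2)$ to $W(x)$. A cell at a larger distance $d$ contributes $O(\lambda^3/d)$. The sum is $O(\lambda)$.

Next let $\zeta$ be smooth, with mean $\zeta_j$ on $Q_j$. For $y,y'\in Q_j$,

$$|\zeta(y)-\zeta_j|\le C\int_{Q_j}\frac{|\nabla\zeta(x)|}{|x-y|}\,dx,\qquad 
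\int_{Q_j}\frac{dx}{|x-y||x-y'|}\le C+C\left|\log\frac{|y-y'|}{\lambda}\right|.$$

The Cauchy–Schwarz inequality and Eq. (12) give $|\int\zeta\,d\delta_j|\le C\lambda^2\|\nabla\zeta\|_{L^2(Q_j)}$. Summing over the $6\lambda^{-2}$ cells gives $|\int\nabla\zeta\cdot\nabla W|\le C\lambda\|\nabla\zeta\|_2$. ∎

Take $\mu=a(u)\chi$ and $\nu=L(u)\chi$. With $\phi=v+8\pi aW$, the system (9) becomes

$$\Delta P-2v=N_1(v),\qquad P_t+\Delta v+2k_0v-4LP=N_2(v),$$

$$N_1=e^{2\phi}-1-2v,\qquad N_2=k_0(e^{-2\phi}-1+2v)-(e^{-2\phi}-1)\Delta v+16\pi LW.$$

We need a solution on a compact interval $J$ of $t$. Extend $a$, $L$ and $k_0$ to smooth compactly supported functions on $\mathbb R$. Choose $\theta_\pm\in C_c^\infty(\mathbb R)$ equal to $e^{\pm\gamma t}$ on $J$, with $\gamma\ge1$ to be fixed. It suffices to solve, on all of $\mathbb R$,

$$\Delta\tilde P-2\tilde v=F_1,\qquad(\partial_t+\gamma)\tilde P+\Delta\tilde v+2k_0\tilde v-4L\tilde P=F_2,\tag{13}$$

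with $F_i=\theta_-N_i(\theta_+\tilde v)$. Then $(P,v)=e^{\gamma t}(\tilde P,\tilde v)$ solves the system on $J$.

First regard $F_1,F_2$ as given, and omit the terms containing $k_0$ and $L$. Take the Fourier transform in $t$ and expand in spherical harmonics, so that $\partial_t+\gamma\to s=\gamma+i\omega$ and $-\Delta\to\Lambda\ge0$. Then

$$\tilde P=\frac{2F_2-\Lambda F_1}{2s+\Lambda^2},\qquad\tilde v=-\frac{\Lambda F_2+sF_1}{2s+\Lambda^2}.$$

Since $|2s+\Lambda^2|\ge c(|s|+\Lambda^2)$,

$$|s|\,|\tilde P|+(|s|^{1/2}+\Lambda)\,|\tilde v|\le C\left(|s|^{1/2}|F_1|+|F_2|\right),\tag{14}$$

with $C$ independent of $\gamma$.

Write $H^b_tZ$ for $H^b(\mathbb R;Z)$. By Eq. (14), the map $F_2\mapsto(\tilde P,\tilde v)$ has norm $O(\gamma^{-1/2})$ on $H^2_tL^2$. For large $\gamma$ the omitted terms can therefore be restored by a Neumann series. Fix such a $\gamma$. Equation (13) then has a bounded solution operator

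$$H^{5/2}_tL^2\times H^2_tL^2\longrightarrow H^3_tL^2\times\mathcal B,\qquad\mathcal B=H^{5/2}_tL^2\cap H^2_tH^2,$$

which does not depend on $\lambda$.

The space $\mathcal A=H^{5/2}_tL^2\cap H^2_tC^0$ is a Banach algebra. To see this, use Leibniz's rule for the second norm. For the first, apply at each $x$ the one-dimensional inequality

$$\|fh\|_{H^{5/2}}\le C\left(\|f\|_\infty\|h\|_{H^{5/2}}+\|h\|_\infty\|f\|_{H^{5/2}}\right).$$

Elements of $\mathcal A$ multiply $H^2_tL^2$ boundedly, and $\mathcal B\subset\mathcal A$. By the Lemma, $aW$ and $LW$ are $O(\lambda)$ in $\mathcal A$.

Expand the exponentials in $\mathcal A$. On the ball $\|\tilde v\|_{\mathcal B}\le\epsilon\le1$, the pair $(F_1,F_2)$ has norm at most $C(\lambda+\epsilon^2)$ and Lipschitz constant at most $C(\lambda+\epsilon)$. For small $\lambda$, the contraction principle gives a solution with $v=O(\lambda)$ in $H^2_tH^2$.

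Equation (9a) now gives $P=O(\lambda)$ in $H^2_tH^2$ over $J$, and Eq. (9c) gives $k-k_0=P_t-4LP-16\pi LW$. Hence $\phi$, $\dot\phi$ and $k-k_0$ are $O(\lambda)$ in $C^0\cap H^1(J\times S^2)$. Therefore

$$\|g-g^{GK}\|_{C^0\cap H^1(\mathcal O\times S^2)}\le C\lambda.\tag{15}$$

The stress tensor (6) is supported on $\mathcal O\times F$, which has dimension $\alpha+2$. The DEC for $g^{GK}$ says that $a\ge0$ and $L-r\dot a\ge0$, and these same inequalities give the DEC for $g$. This proves (a). ∎

The order in Eq. (15) is exact for these solutions when $a>0$. Each cell contains a disc of radius $c\lambda$ that misses $F$. Let $\zeta$ be a sum of bumps of unit height on these discs, so that $\int\zeta\ge c$ and $\|\nabla\zeta\|_2\le C/\lambda$. Equation (7) gives $\int\nabla\phi\cdot\nabla\zeta=(-2a+O(\lambda))\int\zeta$. Hence $\|\nabla\phi\|_2\ge ca\lambda$ for small $\lambda$.

### C. Diffusion

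The solutions just found are nearly spherical. When the strings are conserved, that restriction can be removed.

**Theorem 2.** *Let $\mu$ be admissible and independent of $u$, with $0<a<1/2$. Let $\nu=L(u)\hat\nu$, where $\hat\nu$ is an admissible probability measure and $L=-\dot m\ge0$ is smooth, with $m(0)>0$. Take any $v(0)\in H^2$ with $\int w=4\pi$. Then the system (9) has a solution for as long as $m>0$. For $u>0$ its metric is regular and obeys the DEC.*

*If $L$ vanishes for large $u$ and $m$ stays positive, then $(\phi,\dot\phi,k)$ converges exponentially in $C^0\cap H^1$ to $(\phi_*,0,k_0)$. Here $\phi_*$ is the unique continuous solution of Eq. (7) with $k=k_0$.*

The proof adapts the two monotone energies of the Calabi flow [10,12].

*Local existence.* Let $w_0=1+\Delta P_0$ be the multiple of $e^{16\pi U_\mu}$ with area $4\pi$. Put

$$\Delta_0=w_0^{-1}\Delta,\qquad\xi=P-P_0,\qquad f=w/w_0=1+\Delta_0\xi.$$

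The system becomes

$$\xi_t+\frac{\Delta_0^2\xi}{2f^2}=\frac{k_0}{fw_0}+\frac{|\nabla f|^2}{2f^3w_0}-k_0+4L(P_0+\xi)+16\pi U_\nu.\tag{16}$$

We use the following result [18]. Let $X_1\subset X_0$ be densely embedded Banach spaces, and let $X=(X_0,X_1)_{1-1/p,p}$. Suppose $\mathsf A$ and $\mathsf F$ are smooth maps from an open subset of $X$ to $\mathcal L(X_1,X_0)$ and $X_0$. Suppose each $\mathsf A(\xi)$ has maximal $L^p$ regularity. Then $\xi_t+\mathsf A(\xi)\xi=\mathsf F(\xi)$ has a unique local solution in $W^{1,p}_tX_0\cap L^p_tX_1$, with locally uniform existence time. For $t>0$ the solution is smooth in $t$ with values in $X_1$. It and its $t$-derivatives depend continuously on the data.

The operator $\Delta_0$ is self-adjoint on $L^2(w_0)$ with domain $H^2$. Take $X_0=L^2$, $X_1=\operatorname{dom}\Delta_0^2$ and $p>8$. For $\xi\in X$ we then have $f\in H^{3/2}\subset W^{1,4}\cap C^0$. So the coefficients in Eq. (16) are smooth on the open set where $f>0$. The operator $f^{-2}\Delta_0^2$ is self-adjoint and nonnegative on $L^2(f^2w_0)$, and therefore has maximal regularity. The result applies once $t$ is adjoined as an unknown.

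For $t>0$, both $v$ and $P$ are smooth in $t$ with values in $H^2$. By Eq. (9c) the metric is regular. In the next two steps, constants may depend on a bounded interval of $t$ starting at a small positive time.

*Entropy.* Put $z=P_t$ and

$$\mathcal S=\int w\log w,\qquad Y=\int(k-k_0)^2w,\qquad E=2\int vw-k_0\int|\nabla P|^2.$$

The logarithmic Hardy–Littlewood–Sobolev inequality [19] states that $\int|\nabla P|^2\le\mathcal S$. Hence

$$E\ge2a\mathcal S-C.\tag{17}$$

Equations (9a) and (9b) give $(k-k_0)w=-\Delta(v+k_0P)$ and $E_t=-2\int z(k-k_0)w$. Inserting Eq. (9c),

$$E_t=-2Y-32\pi\int U_\nu(k-k_0)w+8L\left[\int v(w-1)-k_0\int|\nabla P|^2\right].\tag{18}$$

To bound $-\int v$, let $v_-=\max(-v,0)$. Both $v_-w$ and $v_-^2w$ are bounded. Testing Eqs. (9b) and (9a) with $v_-$ gives

$$\int|\nabla v_-|^2\le\int v_-+C(1+Y^{1/2}),$$

$$\int v_-=\int v_-w+\int\nabla P\cdot\nabla v_-\le C+\tfrac12\mathcal S+\tfrac12\int|\nabla v_-|^2.$$

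Thus $\int v_-\le\mathcal S+C(1+Y^{1/2})$, and Eq. (18) gives $E_t\le C(1+\mathcal S)$. By Eq. (17) and Gronwall's inequality, $\mathcal S$ is bounded.

The inequality $|\mathcal G|w\le w\log w+e^{|\mathcal G|}$ then bounds $\|P-\bar P\|_\infty$. With $q=4LP+16\pi U_\nu$, we also have

$$\frac d{dt}\left(\int P-\tfrac12\int|\nabla P|^2\right)=\int zw=\int qw.$$

Gronwall's inequality bounds $\bar P$. So $P$ and $q$ are bounded.

*Curvature.* Let $h=w\sigma$, and let $\mathrm{Hess}^0_h$ be its trace-free Hessian. For $z\in W^{2,4}$, Bochner's formula and Eq. (7) give

$$\mathcal D(z):=\int\frac{(\Delta z)^2}{w}-2\int k|\nabla z|^2=2\int|\mathrm{Hess}^0_hz|_h^2\,w+16\pi\int\frac{|\nabla z|^2}{w}\,d\mu\ge0.\tag{19}$$

To justify this, smooth $\phi$ and $z$ by the round heat flow. Then $\phi$ converges in $C^0\cap H^1$ and $z$ in $C^1\cap H^2$, while $1-\Delta\phi$ converges weakly as a measure. Every term passes to the limit. Our $z$ belongs to $W^{2,4}$ because $\Delta z=2wv_t$ is continuous.

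Differentiating Eq. (9b) gives $wk_t+k\Delta z=-\frac12\Delta(w^{-1}\Delta z)$. Also $z=k-k_0+q$ and $\Delta q=4Lw-16\pi\nu$. For $y=\int z^2w$, integration by parts therefore yields

$$y_t=-\mathcal D(z)+4Ly-16\pi\int z^2\,d\nu+2\int zq_tw\le C(1+y).\tag{20}$$

The last step uses $q_t=4Lz+L_t(4P+16\pi U_{\hat\nu})$. So $y$ is bounded, and hence so is $Y$.

*Continuation.* Bounds on $\mathcal S$ and $Y$ bound $v$ in $H^2$, by an argument of Brezis and Merle [20]. Split $kw=b_1+b_2$, where $b_1$ is the part on $\{w>N\}$. Then

$$\|b_1\|_1\le C(\log N)^{-1/2},\qquad\|b_2\|_2\le CN^{1/2}.$$

Fix $N$ so that $\|b_1\|_1\le\pi/2$. We have $v-\bar v=\mathcal Gb_1+\mathcal Gb_2$, and $\mathcal Gb_2$ is bounded. Jensen's inequality gives

$$\int e^{4|\mathcal Gb_1|}\le\sup_y\int e^{2\pi|\mathcal G(x,y)|}\,dx<\infty.$$

Since $\bar v\le0$, again by Jensen's inequality, $w$ is bounded in $L^2$. Thus $kw$ is bounded in $L^{4/3}$, and $v-\bar v$ is bounded uniformly. The area constraint bounds $\bar v$. Finally, $kw$ is bounded in $L^2$ and $v$ in $H^2$.

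It follows that $\xi$ is bounded in $X_1$, which embeds compactly in $X$, and that $f\ge c$. The solution therefore continues as long as $m>0$.

*Relaxation.* Once $L=0$ we have $z=k-k_0$, $E_t=-2Y$ and $Y_t=-\mathcal D(z)\le0$. The bounds above are then uniform in time, and $Y\le C/t$.

Consider a static solution, meaning one with $k=k_0$. Let $-\Delta z=\Lambda wz$ with $z$ nonconstant. Then $\mathcal D(z)=\Lambda(\Lambda-2k_0)\int z^2w$. Suppose this vanished. By Eq. (19), the continuous field $w^{-1}\nabla z$ would be a weak conformal Killing field, hence holomorphic, and it would vanish $\mu$-almost everywhere. A nonzero holomorphic field on $S^2$ has at most two zeros, whereas $\mu\ne0$ has no atoms. This contradiction shows that every nonzero eigenvalue satisfies

$$\Lambda>2k_0.\tag{21}$$

Consequently, if $v$ is bounded in $H^2$ and $Y$ is small enough,

$$\mathcal D(z)\ge c\int z^2w\qquad\text{whenever }\int zw=0.$$

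If this failed, there would be sequences with $Y_n\to0$, $\int z_n^2w_n=1$ and $\limsup\mathcal D_n(z_n)\le0$. The inequality $\|\nabla z\|_4^2\le C\|z\|_{H^2}^{3/2}\|z\|_2^{1/2}$ bounds $z_n$ in $H^2$. Weak limits give a static solution and a nonzero $z$ with $\int zw=0$ and $\mathcal D(z)\le0$. Expanding $z$ in eigenfunctions contradicts Eq. (21).

Hence $Y$ decays exponentially, and $\xi$ converges exponentially in $L^2$. Interpolation with the bound in $X_1$ gives the same for $f$ in $L^2$. Equation (9b) then gives it for $v$ in $H^2$, and so for $\xi$ in $X_1$. The orbit is precompact in $X$, so the $t$-derivatives of $\xi$ are bounded in $X_1$ at late times. Interpolation in $t$ shows that $\xi_t$ decays exponentially in $X_1$. This gives the stated convergence.

*Uniqueness of the limit.* Take $L\equiv0$. The decay is locally uniform in the initial value of $f$, so the limit depends continuously on it. These initial values form a convex set. Static solutions are isolated, since Eq. (21) makes $-\Delta-2k_0w$ invertible. The limit is therefore the same for all data. Each static solution is its own limit, so there is only one. (This static uniqueness also follows from Berndtsson's theorem on twisted Kähler–Einstein metrics [21].) ∎

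Admissibility is necessary here: if $\phi$ and $k$ are continuous, Eq. (7) makes $U_\mu$ continuous. A compact set carries a nonzero admissible measure exactly when it has positive logarithmic capacity [22]. So a compact set of directions can carry the strings of a regular static black hole of the form (4)–(5) if and only if its capacity is positive. Every compact set of positive Hausdorff dimension qualifies.

## IV. APPLICATIONS

### A. Diffusing solutions

By Eq. (2), $p_\perp=-\rho-r\rho'/2$. Part (c) of Theorem 1 therefore reads

$$\rho\le-r\rho'\le3\rho.\tag{22}$$

In particular $r^3\rho$ cannot decrease outwards. Once $\rho$ is positive, $M$ must grow at least logarithmically. A string atmosphere of finite nonzero mass is thus never an $\alpha$-envelope at all radii, for any $\alpha<2$.

For $D=D_0r^{\beta-2}$, Eq. (3) has the stationary density $\rho\propto r^{1-\beta}$, for which $p_\perp=(\beta-3)\rho/2$. This atmosphere obeys the DEC for $1\le\beta\le5$. It can be an envelope only for $2\le\beta\le4$, and with $\alpha<1$ only for $\beta=3$.

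On the other hand, $M=m+ar$ with $a>0$ obeys Fick's law exactly when

$$D=D_1r+D_2r^2,\qquad\dot a=-2D_2a,\qquad\dot m=-2D_1a.$$

For $D_1,D_2\ge0$ and $m>0$, these solutions are $\alpha$-envelopes for every $0<\alpha<2$. They include the case $\beta=3$. They also include, for $D_2>0$, the evaporating atmospheres

$$M=m_\infty+a_0e^{-2D_2u}\left(r+D_1/D_2\right),\qquad m_\infty>0.$$

In the fractal spacetimes the measure $w\rho=a\chi/r^2$ satisfies the diffusion equation (3) exactly.

### B. Domain walls

To prove (d), take $M=br^2$ with $b>0$ and $r<1/2b$. Then $\rho=b/2\pi r$ and $p_\perp=-\rho/2$.

Choose finitely many unit vectors $\mathbf n_j$, and set

$$H(x)=\max_j\,\mathbf n_j\cdot x,\qquad\Theta=1-br(1-H),\qquad g=\Theta^{-2}g^{GK}.$$

On the cell where $H=\mathbf n_j\cdot x$, put $\eta=1/br-1$ and $d\tau=b\,[du+dr/(1-2br)]$. Then

$$g=\frac1{b^2(\eta+\mathbf n_j\cdot x)^2}\left[-(\eta^2-1)\,d\tau^2+\frac{d\eta^2}{\eta^2-1}+\sigma\right].$$

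This is the massless C-metric, which is flat. Gluing C-metrics along walls is familiar from [23].

The Einstein tensor of $g$ is therefore the singular part of $2\Theta^{-1}(\nabla_a\nabla_b\Theta-g^{GK}_{ab}\Box\Theta)$, with derivatives taken in $g^{GK}$. Because $H$ is a maximum, its normal derivative jumps upward across each edge. Thus $T_{ab}$ is a positive multiple of $-(g_{ab}-e_ae_b)$ on each wall, where $e$ is the unit normal. This obeys the DEC, and the walls have spacetime dimension 3.

As the $\mathbf n_j$ become dense, $\Theta\to1$ in $W^{1,\infty}$. Hence $g^{GK}$ is a $1$-envelope, and Theorem 1 is proved. ∎

### C. The Sierpinski gasket

Take $F_0$ to be the planar Sierpinski gasket, so that $\alpha=\log3/\log2$. The matter in section III B then has spatial dimension $\log6/\log2$.

Theorem 2 applies even to a single gasket of strings, placed anywhere on the sphere, with any total tension below $1/2$. Without null fluid, the spacetime settles to a static black hole with horizon $r=2m/k_0$. The horizon metric is bi-Lipschitz to the round one. Its dimension is 2, although its curvature has a singular part on the gasket.

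The example $d_F=2$ of [4] has $\alpha=1$. This is the smallest value at which fractal matter can supply transverse pressure to the envelope.

## V. CONCLUSION

The parameters $\alpha$ and $\lambda$ of [4] can be realized as the Hausdorff dimension and outer scale of matter in exact solutions that obey the DEC. For $0<\alpha<1$ the envelope question is settled: a GK atmosphere with positive central mass that obeys the DEC is an envelope if and only if it has no transverse pressure. For $1\le\alpha<2$ that condition remains sufficient, and $|p_\perp|\le\rho/2$ is necessary and sharp. Many solutions of the diffusion equation are therefore not envelopes of fractal matter in this sense.

We have not shown that $|p_\perp|\le\rho/2$ is sufficient for $1\le\alpha<2$. That would require combining walls like those of section IV B with a central mass. The necessary conditions also rely on the DEC and on strong $H^1$ convergence. They say nothing about weaker limits, in which short gravitational waves contribute to the effective stress tensor.
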